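# Electron transfer rates beyond the golden rule in the normal and inverted regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the electron transfer rate of the biased spin-boson model to all orders in the electronic coupling, for strong damping at fixed adiabaticity parameter. The rate is taken in its imaginary free energy form and evaluated with a proven error bound. At any fixed temperature it equals the quantum golden rule rate times $\Omega^{2\delta}/\Gamma(1+\delta)^2$, with $\Omega$ and $\delta$ given by quadratures. The formula covers the crossover between nonadiabatic and adiabatic transfer in both the normal ($\delta>0$) and the inverted ($\delta<0$) regime. In the inverted regime the rate oscillates with the coupling and vanishes to leading order at an explicit sequence of couplings, although the bath is continuous and thermal.

## 1. Introduction

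The subject of this paper is nuclear tunneling in asymmetric electron transfer (ET) reactions whose electronic coupling is too strong for the golden rule. We describe such reactions by the spin-boson model [1,2], with tunnel splitting $\Delta$, bias $\epsilon$ and Ohmic spectral density

$$J(\omega)=2\pi\alpha\,\omega\,e^{-\omega/\omega_c}. \tag{1}$$

We set $\hbar=k_B=1$ and $\beta=1/T$. The reorganization energy is $\Lambda=2\alpha\omega_c$, and the electronic coupling is $V=\Delta/2$. In ET reactions $\alpha$ is typically large, and adiabaticity is measured by $\Delta^2/\Lambda\omega_c$. We therefore study the limit

$$\alpha\to\infty,\qquad \beta\omega_c\ \text{ and }\ \epsilon/\Lambda\neq\pm1\ \text{ fixed},\qquad \Delta^2/\Lambda\omega_c\ \text{ bounded}. \tag{2}$$

The last bound is arbitrary, so all orders in $\Delta$ contribute.

For a classical bath the crossover is usually described by Marcus theory with Zusman's prefactor [1,3]. For small $\Delta$, the quantum golden rule and its instanton form apply at any bias [4,5]. Mühlbacher and Egger [6] simulated the asymmetric crossover by real-time path integral Monte Carlo, at $\alpha=5$, $\Delta=\omega_c$ and $T\ge\Delta$. Their rates were close to the classical ones. They concluded that nuclear tunneling should become important only at lower temperature or larger bias, where their estimator is unstable.

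Several approximations address that region. Gehlen and Chandler [7] used the electronic centroid as reaction coordinate. Stuchebrukhov and Song [8] continued it to complex values and summed the resulting series approximately, and Stockburger and Mak [9] partially resummed the real-time series. For the normal regime there are now an interpolation formula [10], an instanton theory of the $\Delta^4$ term [11], and ring-polymer instanton theories that connect the two limits [12]. For the inverted regime, Fay [13] applies the golden rule in an optimally rotated diabatic basis. To our knowledge, none of these methods has been shown to be asymptotically exact at intermediate coupling.

For one nuclear coordinate, Gamma-function prefactors for tunneling below a curve crossing go back to Ovchinnikova. They are part of Zhu–Nakamura theory, which treats slopes of either sign, and they have been used in instanton rate estimates [14]. Our contribution is the complete prefactor for a continuous thermal bath, with an error bound that also holds in the inverted regime. We start from the imaginary free energy (Im $F$) expression for the rate [15], written in the complex centroid variable of Ref. [8]. Its relation to the real-time rate is derived only formally. Its evaluation is rigorous.

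Section 2 sets up the rate expression and gives the identity behind our method. Section 3 states and proves the results, and Section 4 discusses them.

## 2. Spin-boson description of ET with nuclear tunneling

The Hamiltonian is

$$H=H_D\,|D\rangle\langle D|+(H_A-\epsilon)\,|A\rangle\langle A|-V\sigma_x . \tag{3}$$

Here $H_D=\sum_k\omega_kb_k^\dagger b_k$, and $H_A$ is the same bath with displaced oscillators. The bath enters through

$$L(u)=\int_0^\infty\frac{d\omega}{\pi}J(\omega)\frac{\cosh[\omega(\beta/2-u)]}{\sinh(\beta\omega/2)},\qquad W(u)=\Lambda u-\int_0^u(u-s)L(s)\,ds. \tag{4}$$

Both functions are proportional to $\alpha$, symmetric under $u\to\beta-u$, and analytic in the strip $-1/\omega_c<\operatorname{Re}u<\beta+1/\omega_c$. For real $u$, both $L$ and $L''$ are positive.

The equation $W'(\tau_*)=\epsilon$ has one real solution. It lies in $(0,\beta)$ in the normal regime $|\epsilon|<\Lambda$, and outside $[0,\beta]$ in the inverted regime $|\epsilon|>\Lambda$. For large $\alpha$ the forward golden rule rate is [4,5]

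$$k_0=V^2\sqrt{2\pi/L(\tau_*)}\;e^{\epsilon\tau_*-W(\tau_*)} , \tag{5}$$

which reduces to the nonadiabatic Marcus rate at high temperature.

To go beyond Eq. (5), expand the partition function in $V$. Consider a closed imaginary-time path that spends total time $\tau$ on the acceptor and $\bar\tau=\beta-\tau$ on the donor. We read it with a clock $x\in\mathbb R/\mathbb Z$ that runs, in units of $\tau$, only while the electron is on the acceptor. The $j$th donor sojourn, of duration $\bar\tau y_j$, becomes an *atom* of mass $y_j$ at position $x_j$, with $\sum_jy_j=1$.

For $0<x'<x<1$, let $\xi=x-x'$ and let $\eta$ be the mass in $(x',x)$. The Gaussian trace over the bath [2] gives the path the weight $e^{\epsilon\tau-\Phi}$, where

$$\Phi=\Lambda\tau-\tau^2\iint_{x'<x}L(\tau\xi+\bar\tau\eta). \tag{6}$$

The action $\Phi$ is invariant under rotation and reflection of the circle, and under exchange of donor and acceptor. For a single atom it equals $W(\tau)$. With $Z_0=\operatorname{tr}e^{-\beta H_D}$ and $g=V^2\tau\bar\tau$,

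$$\frac{\operatorname{tr}e^{-\beta H}}{Z_0}=1+e^{\beta\epsilon}+\beta\int_0^\beta e^{\epsilon\tau}G(\tau)\,d\tau,\qquad
G=V^2\sum_{n\ge1}\frac{g^{n-1}}{n!}\int d^nx\int d^{n-1}y\;e^{-\Phi}. \tag{7}$$

Thus $G$ is the unnormalized distribution of the electronic centroid at zero bias. Equations (6) and (7) continue it analytically to the whole strip. Since the $y$-simplex has volume $1/(n-1)!$,

$$|G(\tau)|\le V^2e^{2\sqrt{|g|}}\,\sup|e^{-\Phi}| . \tag{8}$$

In the Im $F$ method the $\tau$ contour starts at the donor end, runs to the saddle point $\tau_*$, and turns into the complex plane. This gives

$$k_f=\frac1{Z_D}\int_{-t_0}^{t_0}dt\;e^{\epsilon(\tau_*+it)}G(\tau_*+it),\qquad Z_D=1+\beta\int_0^{\tau_*}e^{\epsilon\tau}G(\tau)\,d\tau , \tag{9}$$

where $t_0>0$ is small and independent of $\alpha$. Its value will not affect the result. **Equation (9) is our definition of the forward rate.**

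The following formal calculation shows what this definition omits. The flux-correlation rate is proportional to $\int(dE/2\pi)\,e^{-\beta E}\operatorname{tr}\hat p(E)$, where $\hat p$ is the reaction probability operator [16]. As in Ref. [11], treat the diabatic spectra as continuous, and put $R_D^\pm=(H_D-E\mp i0)^{-1}$ and $R_A=(H_A-\epsilon-E-i0)^{-1}$. The donor block of the scattering matrix obeys

$$S_{DD}^\dagger S_{DD}=1-\hat p,\qquad \det S_{DD}=\frac{\det(1-V^2R_D^-R_A)}{\det(1-V^2R_D^+R_A)} .$$

Expand $\ln|\det S_{DD}|^2$ in $V$, and write each $R_A$ as $\int_0^{i\infty}da\,e^{-a(H_A-\epsilon-E)}$. The energy integral of the discontinuity in the donor resolvents is then an integral over donor sojourns of total length $\bar\tau$. Order by order,

$$-\int\frac{dE}{2\pi}\,e^{-\beta E}\operatorname{tr}\ln[1-\hat p(E)]=Z_0\int_{-\infty}^{\infty}dt\,e^{i\epsilon t}G(it). \tag{10}$$

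Hence, in either regime, the Im $F$ method replaces $\hat p$ by $-\ln(1-\hat p)$ and keeps the saddle-point contribution. The two operators differ only by terms in which the nuclei tunnel repeatedly. At order $\Delta^4$ the difference is the four-bounce term $k_{4A}$ of Ref. [11].

Our evaluation of Eq. (9) rests on a formula for the excess action $\Psi=\Phi-W(\tau)$ that holds for either sign of $\tau$. Let $\|\cdot\|$ denote distance on the circle, and define

$$B(x)=\sum_jy_j\|x-x_j\|,\qquad \mathcal A=\sum_iy_iB(x_i).$$

**Lemma.** *For all $\tau$ in the strip,*

$$\Psi=\iint_{x'<x}U(\xi,\eta),\qquad U=\tau^2\big[(1-\eta)L(\tau\xi)+\eta L(\tau\xi+\bar\tau)-L(\tau\xi+\bar\tau\eta)\big]. \tag{11}$$

*For real $\tau$ one has $\Psi\ge0$. Every real point of the strip other than $0$ and $\beta$ is the centre of a closed disc $\mathcal U$ on which, for some $c>0$ and all configurations,*

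$$\operatorname{Re}\Psi\ge c\,\alpha\,\mathcal A. \tag{12}$$

*Proof.* The integral of the first two terms of $U$ is affine in the masses. At each vertex of the simplex, $\eta\in\{0,1\}$, so by Eq. (6) this integral equals $\Lambda\tau-W(\tau)$. It therefore has that value everywhere, which proves Eq. (11).

The bracket is the error of a linear interpolation. Hence $U=\frac12\tau^2\bar\tau^2\eta(1-\eta)\overline{L''}$, where $\overline{L''}$ is a weighted mean of $L''$ between $\tau\xi$ and $\tau\xi+\bar\tau$. This is nonnegative for real $\tau$, and by continuity $\operatorname{Re}U\ge c\alpha\eta(1-\eta)$ on a small disc. Finally, counting the pairs $(x',x)$ that separate two given atoms gives

$$\iint\eta(1-\eta)=\sum_{i<j}y_iy_j\|x_i-x_j\|\,(1-\|x_i-x_j\|)\ge\mathcal A/4.\qquad\square$$

In particular, the four-bounce instanton consists of two equal, opposite atoms, so its relative weight is exponentially small in $\alpha$.

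## 3. Analytical results for asymmetric ET

Define

$$v=L(0)-L(\tau),\qquad r=\tau\bar\tau v,\qquad \delta=V^2/v=g/r . \tag{13}$$

The quantity $v$ is the rate at which the energy gap passes through zero along the instanton, so $\delta$ is an imaginary-time Landau–Zener parameter. At $\tau=\tau_*$ it is positive in the normal regime and negative in the inverted regime. In both cases $r$ is positive and proportional to $\alpha$.

We also need

$$e_\tau(x)=\bar\tau\int_0^{\tau x}[L(u)-L(\tau-u)]\,du, \tag{14}$$

and $e_{\bar\tau}$, obtained by exchanging $\tau$ and $\bar\tau$. Consider two atoms at distance $x$ with masses $y$ and $1-y$. Differentiating Eq. (6) gives $\partial_y\Psi|_{y=0}=e_\tau(x)$, and donor–acceptor symmetry gives $\partial_x\Psi|_{x=0}=e_{\bar\tau}(y)$. Both functions are symmetric about $1/2$ and have slope $r$ at the origin. By Eq. (12), their real parts are at least $c\alpha x(1-x)$ on $\mathcal U$. We may therefore set

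$$I=\int_0^1dx\left[\frac{r}{e_\tau(x)}+\frac r{e_{\bar\tau}(x)}-\frac2{x(1-x)}\right],\qquad
\Omega=r\exp\left[\frac I2-\frac{\beta v}{2(\Lambda-\epsilon)}\right]. \tag{15}$$

**Theorem 1.** *As $\alpha\to\infty$, uniformly for $\tau\in\mathcal U$ and bounded $\delta$,*

$$G(\tau)=V^2e^{-W(\tau)}\,r^{2\delta}\left[\frac{e^{\delta I}}{\Gamma(1+\delta)^2}+O(\alpha^{-1/4})\right]. \tag{16}$$

**Theorem 2.** *In the limit (2), with $\delta$ and $\Omega$ evaluated at $\tau_*$, the rate (9) is*

$$\boxed{\;k_f=k_0\,\Omega^{2\delta}\left[\frac1{\Gamma(1+\delta)^2}+O(\alpha^{-1/4})\right].\;} \tag{17}$$

*Moreover, there is $q_0>0$, depending only on $\beta\omega_c$, such that for $0<|\epsilon/\Lambda-1|<q_0$ the same result holds when the $t$ integral in Eq. (9) is replaced by the complete integral $\int_{-\infty}^\infty dt\,e^{i\epsilon t}G(it)$.*

The difficulty lies in the inverted regime. There the series (7) alternates, and its sum is smaller than the sum of absolute values by a factor of order $\alpha^{-4|\delta|}$. We therefore treat $\delta$ as a complex variable, put $g=\delta r$, and study the entire function $F(\delta)=Ge^{W}/V^2$. We evaluate $F$ for small $\delta$, bound it for arbitrary $\delta$, and combine the two results by analyticity.

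Below, $\ell=(\ln\alpha)^2$. The sign $\lesssim$ allows a constant and a fixed power of $\ln\alpha$. *Negligible* means smaller than every power of $1/\alpha$. In Steps 1–4 the constants $c,C$ depend only on $\beta$, $\omega_c$ and $\mathcal U$.

**Step 1: absolute bound.** By Eq. (12), $|e^{-\Psi}|\le\sum_ie^{-c\alpha B(x_i)}$. Rotate atom $i$ to the origin and drop the constraint on the other masses. The absolute value of the integrand, summed over all configurations in $F$, is then at most

$$\exp\left(|g|\int_{-1/2}^{1/2}dx\int_0^1dy\;e^{-c\alpha y|x|}\right)\le\alpha^{C|\delta|}. \tag{18}$$

Repeating this with $c$ halved and $|g|$ doubled shows that configurations with $\mathcal A>\ell/\alpha$ or $n>\ell$ are negligible.

**Step 2: small $\delta$.** The function $B$ is concave between neighbouring atoms, so its minimum lies at an atom. That atom is unique for almost every configuration. Rotate it to the origin. The other $m=n-1$ atoms, with $x_j\in(-\frac12,\frac12)$, then carry the measure $(g^m/m!)\prod dx_jdy_j$. By Step 1 we may assume $B(0)\le\ell/\alpha$.

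Let $h_\pm(x)$ be the mass beyond $\pm x$, for $0<x<\frac12$. Let $\lambda_\pm$ be the staircase regions under these graphs, so that $B(0)=|\lambda_+|+|\lambda_-|$. Minimality at the origin implies $h_\pm\le\frac12$.

We enlarge the domain to all pairs of staircases in $[0,\frac12]^2$ with $|\lambda_\pm|\le\ell/\alpha$. On this domain, each of $[-\frac14,0]$ and $[0,\frac14]$ carries mass at least $\frac14$. Thus $\mathcal A\ge B(0)/8$, and the majorant (18) still applies. Added configurations with $B(0)>\ell/\alpha$ are therefore negligible.

Suppose instead that $B(0)\le\ell/\alpha$ and that no atom lies within $2\ell/\alpha$ of the antipode. Then $B$ is convex for $|x|\le2\ell/\alpha$, with a local minimum at $0$, and $B(x)\ge|x|-B(0)\ge B(0)$ elsewhere. Such a configuration was already included. An atom near the antipode costs a factor $O(\ell/\alpha)$ in Eq. (18), so the enlargement changes $F$ by $\lesssim\alpha^{C|\delta|-1}$.

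Next we linearize $\Psi$. Cut the circle at the antipode. Then $\eta=\eta_0+\phi(x)-\phi(x')$, where $\eta_0$ is the indicator of $x'<0<x$ and $\phi(\pm x)=\mp h_\pm(x)$. Extend $U/\alpha$ smoothly to $\eta\in[-1,2]$. Since $U(\xi,\eta_0)=0$,

$$U(\xi,\eta)=U(\xi,\eta_0+\phi(x))+U(\xi,\eta_0-\phi(x'))+O(\alpha|\phi(x)\phi(x')|).$$

Integration and reflection symmetry give

$$\Psi=\sum_\pm\int_0^{1/2}f(x,h_\pm(x))\,dx+O(\alpha B(0)^2),$$

where $f/\alpha$ is a fixed smooth function and $f(x,0)=0$. The two-atom case identifies $f(0,h)=e_{\bar\tau}(h)$ and $\partial_hf(x,0)=e_\tau'(x)$. Hence

$$f(x,h)=e_{\bar\tau}(h)+h[e'_\tau(x)-r]+O(\alpha xh^2).$$

Because $xh_\pm(x)\le B(0)$, we obtain

$$\Psi=\Psi_0(\lambda_+)+\Psi_0(\lambda_-)+O(\ell^2/\alpha),\qquad \Psi_0(\lambda)=\iint_\lambda[e_\tau'(x)+e_{\bar\tau}'(h)-r]\,dx\,dh. \tag{19}$$

It follows that $|F-\Sigma^2|\lesssim\alpha^{C|\delta|-1}$. Here $\Sigma$ is the sum of $g^me^{-\Psi_0}$ over a single staircase of area at most $\ell/\alpha$, with its $m$ outer corners $(x_j,h_j)$ integrated in order.

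To compute $\Sigma$, put $\varrho=\alpha^{-1/3}$. Since $x_jh_j\le\ell/\alpha\ll\varrho^2$, each corner belongs to exactly one of three groups:

- the right arm, where $x_j>\varrho$;
- the upper arm, where $h_j>\varrho$;
- the core, which contains the remaining corners.

The right arm has height $h_*\le\ell\varrho^2$, and the upper arm has width $x_*\le\ell\varrho^2$. The core is a staircase $\lambda_c$ in the box $(x_*,\varrho)\times(h_*,\varrho)$. With step heights $y_j$ and step widths $w_j$,

$$\Psi_0=\sum_{\rm right}y_je_\tau(x_j)+\sum_{\rm upper}w_je_{\bar\tau}(h_j)+r|\lambda_c|+O(\alpha\varrho|\lambda|+\alpha x_*h_*).$$

The error is $\lesssim\varrho$. Each of the three terms has real part at least $c\alpha$ times the corresponding area. As in Step 1, we can therefore restrict each area separately to $\ell/3\alpha$, and then lift these restrictions one at a time, at negligible cost.

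We sum over the core first. For a box $X\times Y$, the Laplace transform in $Y$ of this sum is

$$\frac1p\exp\left(g\int_0^X\frac{dx}{p+rx}\right)=\frac1p\left(1+\frac{rX}p\right)^{\delta}.$$

The sum is thus ${}_1F_1(-\delta;1;-rXY)$. We use the standard asymptotics [17]

$${}_1F_1(-\delta;1;-z)=z^\delta\left[\frac1{\Gamma(1+\delta)}+O(1/z)\right],$$

valid in closed subsectors of $\operatorname{Re}z>0$. Here $z=r\varrho^2[1+O(\ell\varrho)]$, so to this accuracy the core is independent of the arms.

Each arm is an ideal gas of steps. Together the arms contribute

$$\exp\left[g\int_\varrho^{1/2}\left(\frac1{e_\tau}+\frac1{e_{\bar\tau}}\right)dx\right]=\varrho^{-2\delta}e^{\delta I/2}\,[1+O(\varrho)].$$

The cutoff $\varrho$ cancels, leaving $\Sigma=r^\delta e^{\delta I/2}/\Gamma(1+\delta)$ with an error $\lesssim\alpha^{C|\delta|-1/3}$. Consequently there is a $\delta_0>0$ such that

$$D(\delta):=r^{-2\delta}F-\frac{e^{\delta I}}{\Gamma(1+\delta)^2}=O(\alpha^{-3/10}),\qquad|\delta|\le\delta_0 . \tag{20}$$

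**Step 3: a bound that keeps the cancellations.** We show that, for every fixed $R$,

$$D(\delta)=O(\alpha),\qquad|\delta|\le R. \tag{21}$$

This time the atom at the origin is selected smoothly. Let $\varphi$ be smooth with $0\le\varphi\le1$, equal to $0$ below $\frac12$ and to $1$ above $1$. Put $\varphi_j=\varphi(\ell y_j)$. Then

$$\sum_i\varphi_i\,b_i=1-\prod_j(1-\varphi_j),\qquad b_i=\int_0^1ds\prod_{j\ne i}(1-s\varphi_j).$$

The sum lies in $[0,1]$ and equals $1$ if $n\le\ell$. Insert it into $F$ and rotate atom $i$ to the origin.

Let $\zeta=\alpha^{-\kappa}$, with $0<\kappa<1$ to be chosen. Call the other atoms *light* if $y_j\le\zeta$, and *heavy* otherwise. The factor $b_i$ depends only on the heavy atoms. Let $M$ be the total light mass and $1-\bar y$ the total heavy mass. Split $B(0)=B_l+B_h$ in the same way.

Since $y_iB(0)\le\mathcal A$, Step 1 lets us restrict to the product of the following two domains:

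- heavy configurations with $\bar y\ge1/2\ell$ and $B_h\le2\ell^2/\alpha$;
- light configurations with at most $\ell$ atoms and $B_l\le2\ell^2/\alpha$.

Fix the heavy atoms. Let $\Psi_h$ and $\eta_h$ refer to the configuration with all light mass moved to the origin, and write $\eta=\eta_h+\eta_l$. The function $\eta_l$ is linear in the light masses, and

$$|\eta_l|\le M\le\ell\zeta,\qquad \iint|\eta_l|\le B_l,\qquad \iint|\eta_h-\eta_0|\le B_h .$$

The integrand equals $b_i\,e^{-\Psi_h}\,\Theta(1)\prod_{\rm light}e^{-y_je_\tau(|x_j|)}$, where

$$\Theta(s)=\varphi(\ell\bar y-s\ell M)\,e^{-Q(s)},$$

$$Q(s)=\iint\big[U(\xi,\eta_h+s\eta_l)-U(\xi,\eta_h)-s\eta_l\,\partial_\eta U(\xi,\eta_0)\big].$$

For $0\le s\le1$, both $Q$ and $Q'$ are $O(\alpha M(B_h+B_l))\lesssim\zeta$. For $k\ge2$, $Q^{(k)}=O(\alpha M^{k-1}B_l)\lesssim\zeta^{k/2}$. Hence $|\Theta^{(K)}|\lesssim\zeta^{K/2}$ for every fixed $K$.

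Replace $\Theta(1)$ by the Taylor polynomial $P=\sum_{k<K}\Theta^{(k)}(0)/k!$. This changes the sum over light atoms by $\lesssim\zeta^{K/2}\alpha^{CR}$. The terms of $P$ have the form

$$\sum_{j_1,\dots,j_k}y_{j_1}\cdots y_{j_k}\,T_k(x_{j_1},\dots,x_{j_k}),\qquad |T_k|\lesssim\prod_a(1+\alpha|x_{j_a}|).$$

Thus $|P|\lesssim(1+M+\alpha B_l)^K$, and the restrictions on the light atoms can be lifted at negligible cost.

The light atoms now form an ideal gas with complex activity $\rho=g\,e^{-ye_\tau(|x|)}$ on $0<y<\zeta$. Group coinciding indices in $P$. The atoms that carry no index sum exactly to $\exp\int\rho$. Each of the fewer than $K$ indexed atoms contributes at most a factor

$$\int|\rho|\,(y+\alpha y|x|)^p\,dx\,dy=O(\ln\alpha),\qquad 1\le p<K.$$

Splitting the $x$ integral at $1/\alpha\zeta$ gives

$$\int\rho=2g\int_0^{1/2}\frac{1-e^{-\zeta e_\tau(x)}}{e_\tau(x)}\,dx=2\delta\ln(\alpha\zeta)+O(1).$$

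This exponent contains the cancellation that occurs for $\operatorname{Re}\delta<0$.

The heavy atoms can be summed in absolute value. We repeat Step 1 with all masses larger than $\zeta$, and with an extra factor $n\le2^{n-1}$ for the choice of origin. The result is at most $\zeta^{-CR}$. Altogether,

$$|F|\lesssim\zeta^{-CR}\alpha^{2\operatorname{Re}\delta}+\zeta^{K/2}\alpha^{CR}.$$

Choosing first $\kappa$ small and then $K$ large proves Eq. (21).

**Step 4: arbitrary $\delta$.** The function $D$ is entire. For $\delta_0<R_1<R$, Hadamard's three-circles theorem applied to Eqs. (20) and (21) gives

$$\max_{|\delta|\le R_1}|D|=O\big(\alpha^{-\frac3{10}(1-\vartheta)+\vartheta}\big),\qquad\vartheta=\frac{\ln(R_1/\delta_0)}{\ln(R/\delta_0)} .$$

Given $R_1$, choose $R$ so large that $\vartheta\le1/26$. This proves Theorem 1. $\square$

**Step 5: the rate.** Insert Eq. (16) into Eq. (9). The factor $e^{\epsilon\tau-W}$ confines the $t$ integral to $|t|\le\ell\alpha^{-1/2}$. On this range $\delta\ln r$, $\delta$ and $I$ vary by $\lesssim\alpha^{-1/2}$. Laplace's method therefore gives

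$$k_fZ_D=k_0\,r^{2\delta}\left[e^{\delta I}/\Gamma(1+\delta)^2+O(\alpha^{-1/4})\right].$$

It remains to find $Z_D$. Between $0$ and $\tau_*$, convexity gives $\epsilon\tau-W\le-c\alpha|\tau|$, and the Lemma gives $\Phi\ge W$. By Eq. (8), the integrand in the variable $u=\alpha|\tau|$ is bounded by a multiple of $e^{-cu+C\sqrt u}$. For $u\le\ell$ we have $\Phi=\Lambda\tau+O(\ell^2/\alpha)$ and $\bar\tau=\beta+O(\ell/\alpha)$. Up to an error $\lesssim1/\alpha$,

$$Z_D=1+\sum_{n\ge1}\frac{(\beta V^2)^n}{n!\,(n-1)!}\int_0^{\pm\infty}\tau^{n-1}e^{-(\Lambda-\epsilon)\tau}d\tau=\exp\frac{\beta V^2}{\Lambda-\epsilon},$$

where the sign is that of $\Lambda-\epsilon$. This proves Eq. (17).

**Step 6: the rest of the contour.** By Eq. (6), every configuration has $\partial_\tau^2\Phi\le-L(\beta/2)$ at $\tau=0$, and $\partial_\tau^3\Phi=O(\alpha)$ nearby. So there is a fixed $t_1>0$ such that

$$\operatorname{Re}\Phi(s+it)\ge\Phi(s)+c\alpha t^2\ge W(s)+c\alpha t^2,\qquad|s|,|t|\le t_1 .$$

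For $|\tau_*|<t_1$, deform the segment $[-it_1,it_1]$ into three sides of a rectangle passing through $\tau_*$. By Eq. (8), the horizontal sides contribute $O(e^{-c\alpha})$. On the vertical side, the part with $|t|>t_0$ is exponentially small relative to the saddle point.

For the remainder of the imaginary axis, view the path as a polygon in complex time $s$, continued with period $\beta$. Let $\chi=1$ on acceptor segments and $\chi=0$ on donor segments. The periodic solution of $dz/ds=\omega(\chi-z)$ is

$$z_\omega(s)=\frac{\omega}{1-e^{-\beta\omega}}\int_{s-\beta}^se^{-\omega(s-s')}\chi(s')\,ds' .$$

Equation (6) reads $\Phi=\int d\omega\,(J/\pi\omega)\oint\chi(\chi-z_\omega)\,ds$. Since $\operatorname{Re}\oint z_\omega^*\,dz_\omega=0$,

$$\operatorname{Re}\Phi=\int_0^\infty d\omega\,\frac{J(\omega)}{\pi\omega}\oint|\chi-z_\omega|^2\operatorname{Re}ds. \tag{22}$$

For $\tau=it$ only the donor segments contribute, and their real lengths add up to $\beta$. If $\omega\le\min(1/|t|,1/\beta)$, then $\operatorname{Re}e^{-\omega(s-s')}\ge e^{-1}\cos1$, so $|z_\omega|\ge c|t|$. Therefore $\operatorname{Re}\Phi\ge c\alpha|t|$ for $|t|\ge t_1$. By Eq. (8) the complete integral converges, and its tails are $O(e^{-c\alpha})$.

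The constants for the tails and the horizontal sides do not depend on $\tau_*$, whereas $e^{\epsilon\tau_*-W(\tau_*)}\ge e^{-C\alpha\tau_*^2}$. The saddle point thus dominates when $|\tau_*|$ is small enough. This completes the proof of Theorem 2. $\square$

Steps 1–5 use only the symmetry, analyticity and positivity properties listed after Eq. (4). They apply to any $J=\alpha j$ with $\int j(\omega)\,\omega^{-1}e^{b\omega}d\omega<\infty$ for some $b>0$, including discrete modes, provided $-b<\tau_*<\beta+b$.

**Consequences.** In the inverted regime, the reflection formula turns the leading term of Eq. (17) into

$$\frac{k_f}{k_0}\simeq\Omega^{-2|\delta|}\,\frac{\Gamma(|\delta|)^2}{\pi^2}\,\sin^2(\pi\delta). \tag{23}$$

It vanishes at $\Delta^2=4m\,[L(\tau_*)-L(0)]$ for $m=1,2,\dots$ At these couplings the rate falls below its envelope by at least a factor of order $\alpha^{-1/4}$.

For the Ohmic bath, $\delta$ and $\Omega$ have elementary limits as $T\to0$. Put $q=\epsilon/\Lambda>0$ and, for the moment, $\omega_c=1$. Then $L(u)\to\Lambda/(1+u)^2$ and $\tau_*\to1/q-1$, and

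$$\frac r{e_\tau(x)}\to(1-q)\tau+\frac1{x(1-x)},\qquad \frac{r}{\bar\tau\,e_{\bar\tau}(s/\bar\tau)}-\frac v{\Lambda-\epsilon}\to\frac1s-\frac1{s+2+\tau}.$$

The second expression is $O(s^{-2})$ for $1\le s\le\bar\tau/2$, uniformly in $\beta$. Integrating and restoring $\omega_c$ gives

$$\delta=\frac{\Delta^2\Lambda}{4\omega_c(\Lambda^2-\epsilon^2)},\qquad \Omega=2\alpha\,(q-1/q)^2\,e^{q-1}. \tag{24}$$

The low-temperature zeros therefore lie at $\Delta^2=4m\,\omega_c(\epsilon^2-\Lambda^2)/\Lambda$.

The backward rate follows from $\epsilon\to-\epsilon$, which leaves $\delta$, $r$ and $I$ unchanged. Away from the zeros,

$$\frac{k_b}{k_f}\simeq\exp\left[-\beta\epsilon\left(1-\frac{\Delta^2}{2(\Lambda^2-\epsilon^2)}\right)\right]. \tag{25}$$

Detailed balance with the bare bias, assumed in Ref. [6], thus acquires a finite correction factor in the limit (2). For $\Lambda=10\Delta$ and small $\epsilon$, Eq. (25) changes the effective bias by only $0.5\%$, consistent with the populations reported there.

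## 4. Discussion

Equation (17) gives the Im $F$ rate of the strongly damped spin-boson model to all orders in the electronic coupling. For small $\delta$ it yields $k_f/k_0\simeq1+2\delta(\ln\Omega+\gamma_E)$, where $\gamma_E$ is Euler's constant. For large positive $\delta$, Stirling's formula replaces $V^2$ in the prefactor of $k_0$ by $v/2\pi$, as expected for an adiabatic reaction. The remaining factor $(e\Omega/\delta)^{2\delta}$ describes the lowering of the barrier.

Since $\Omega\propto\alpha$, the ratio $k_f/k_0$ scales as $\alpha^{2\delta}$. It therefore cannot be represented by a Zusman factor that depends only on $\Delta^2/\Lambda\omega_c$. The basis rotation of Ref. [13] shifts $\Lambda$ and $\epsilon$ by amounts of order $\omega_c$ in the limit (2), and so changes $k_0$ by a bounded factor. It reproduces neither the power law nor the zeros.

Three independent checks support the result.

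1. For $q\gg1$, Eq. (24) gives $\Omega^{2\delta}\approx e^{-\Delta^2/2\epsilon\omega_c}$. This is the effect of inserting the adiabatic gap $\sqrt{\epsilon^2+\Delta^2}$ into the energy gap law $e^{-\epsilon/\omega_c}$.

2. For $q\ll1$, Eq. (24) changes the law $k_0\propto\epsilon^{2\alpha-1}$ by $\alpha\to\alpha(1-\Delta^2/\Lambda^2)$. This is the factor by which the coupling reduces the squared distance between the two adiabatic minima.

3. For a single mode of frequency $\omega$ at $T\to0$, one has $v=\omega(\Lambda-\epsilon)$, so the zeros lie at $V^2=m\omega(\epsilon-\Lambda)$. The Hamiltonian is then the asymmetric quantum Rabi model. For integer $\epsilon/\omega$ it has exact level crossings at the roots of $P_n$, where $P_0=1$ and [18]
$$P_k=[V^2-k\omega(\epsilon-\Lambda+k\omega)]P_{k-1}-k(k-1)(n-k+1)\Lambda\omega^3P_{k-2}.$$
For $\Lambda\to\infty$ at fixed $n$ and $\epsilon/\Lambda$, the last term is of lower order. The roots are then asymptotic to $V^2=m\omega(\epsilon-\Lambda)$ with $m=1,\dots,n$, which are our zeros.

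The result has three limitations. First, the identification of Eq. (9) with the decay rate of the donor population rests on the formal identity (10) and on neglecting repeated tunneling. We have not proved it from the real-time dynamics. Second, dominance of the saddle point over the entire contour is proved only in a window on both sides of $\epsilon=\Lambda$. Elsewhere it is part of the Im $F$ prescription.

Third, the asymptotics requires $r\gg1$ and is not uniform at the activationless point or at high temperature. The lower-temperature run of Ref. [6] has $r\approx1$ at zero bias. Our formula thus concerns the tunneling regime that those simulations did not reach, and it does not explain their temperature renormalization. We report no numerical test. The most direct one would be an exact real-time calculation in the inverted regime that scans $\Delta$ through the first zero of Eq. (23).
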